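\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}

\title[Generic Vanishing of the Lyapunov Exponent]{Generic Vanishing of the Lyapunov Exponent at Spectrally Almost Every Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one-dimensional Schr\"odinger operators whose potentials arise by continuous sampling along an arbitrary aperiodic ergodic transformation. We prove that for a generic sampling function, the Lyapunov exponent vanishes almost everywhere with respect to the density of states measure. Thus the spectral measures are carried by the zero set of the exponent, although this set is known to be Lebesgue null. We also show that the density of states measure is generically as singular as its log-H\"older continuity permits. For CMV matrices, we prove that purely singular continuous spectrum is generic over every such transformation.
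\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the typical spectral behavior of Schr\"odinger operators and CMV matrices whose coefficients are produced by a dynamical system. Background on these two classes can be found in \cite{DF} and \cite{S05}.

Throughout, $\Omega$ is a compact metric space, $T:\Omega\to\Omega$ is a homeomorphism, and $\beta$ is a non-atomic $T$-ergodic Borel probability measure. Nothing else is assumed about this \emph{base}. For a bounded $V:\Z\to\R$, let $H(V)$ act in $\ell^2(\Z)$ by
$$
[H(V)\psi](x)=\psi(x+1)+\psi(x-1)+V(x)\psi(x).
$$
A \emph{sampling function} $f\in C(\Omega,\R)$ gives the operators $H_{f,\omega}$ with potentials $V(x)=f(T^x\omega)$. Their almost sure spectrum is denoted by $\Sigma_f$. The \emph{density of states measure} $\nu_f$ and the \emph{Lyapunov exponent} $\gamma_f\ge0$ are defined by
\begin{align*}
\int\phi\,d\nu_f&=\int\langle\delta_0,\phi(H_{f,\omega})\delta_0\rangle\,d\beta(\omega),\\
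\gamma_f(E)&=\lim_{n\to\infty}\frac1n\int\log\left\|\prod_{x=n}^{1}\begin{pmatrix}E-f(T^x\omega)&-1\\1&0\end{pmatrix}\right\|d\beta(\omega).
\end{align*}
We write $\mathcal Z_f=\{E\in\R:\gamma_f(E)=0\}$. A Borel set has full $\nu_f$-measure if and only if it carries all spectral measures of $H_{f,\omega}$ for almost every $\omega$. A property is \emph{generic} if it holds for a residual set of $f$ in the uniform topology.

Two well-known genericity theorems for $\gamma_f$ point in opposite directions. The Bochi--Ma\~n\'e theorem \cite{B02}, in the form given by Bochi--Viana \cite{BV05}, implies that for generic $f$, a Baire typical energy lies either in $\mathcal Z_f$ or outside $\Sigma_f$. Avila--Damanik \cite{AD05} showed that for generic $f$, the exponent is positive at Lebesgue almost every energy. Neither theorem says what happens at the energies that carry the spectral measures. Our main result answers this question.

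\begin{theorem}\label{t.main1}
For every base $(\Omega,T,\beta)$, the set
$$
\{f\in C(\Omega,\R):\gamma_f(E)=0\text{ for $\nu_f$-almost every }E\}
$$
is residual. For $f$ in this set and almost every $\omega$, all spectral measures of $H_{f,\omega}$ are carried by $\mathcal Z_f$.
\end{theorem}

The closest earlier result known to us is due to Damanik--Lenz \cite{DL}: over subshifts satisfying the Boshernitzan condition, $\Sigma_f=\mathcal Z_f$ generically. In that setting the identity already holds for all locally constant $f$. Over a Bernoulli shift there is no such starting point. There, Theorem~\ref{t.main1} says that an Anderson model, at arbitrarily large disorder, has arbitrarily small stationary perturbations in which almost all states have zero Lyapunov exponent.

Our second result describes the size of the sets that carry the spectral measures.

\begin{theorem}\label{t.main2}
Let $\Psi:(0,\infty)\to(0,\infty)$ be increasing, with $\Psi(t)\log(1/t)\to0$ as $t\to0$. For every base $(\Omega,T,\beta)$, the set
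$$
\{f\in C(\Omega,\R):\nu_f\text{ is carried by a set of zero $\Psi$-Hausdorff measure}\}
$$
is residual. In particular, for generic $f$, one set of Hausdorff dimension zero carries the spectral measures of almost every $H_{f,\omega}$.
\end{theorem}

The condition on $\Psi$ is sharp, because $\nu_f(I)\le C/\log(1/|I|)$ for all short intervals $I$ \cite{CS83}. Kr\"uger--Gan \cite{KG11} showed that this bound is optimal for limit-periodic potentials. Generic singularity of $\nu_f$ was proved by Avila--Damanik--Zhang \cite{ADZ14} for circle rotations and Diophantine torus translations.

We now turn to CMV matrices. For $\alpha$ in the unit disk $\D$, let
$$
\Theta(\alpha)=\begin{pmatrix}\bar\alpha&\rho\\\rho&-\alpha\end{pmatrix},\qquad\rho=(1-|\alpha|^2)^{1/2}.
$$
Given $f\in C(\Omega,\D)$, put $\alpha_n=f(T^n\omega)$ and let $\Theta(\alpha_n)$ act on the span of $\delta_n,\delta_{n+1}$. The \emph{extended CMV matrix} is $\mathcal E_{f,\omega}=\mathcal{LM}$, where $\mathcal L=\bigoplus\Theta(\alpha_{2j})$ and $\mathcal M=\bigoplus\Theta(\alpha_{2j+1})$. Fang--Damanik--Guo \cite[Theorem~1.3]{FDG} proved that for generic $f$ it almost surely has no absolutely continuous spectrum. Ong \cite{O12}, following Boshernitzan--Damanik \cite{BD08}, excluded eigenvalues when the base has a repetition property. That assumption can be dropped.

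\begin{theorem}\label{t.main3}
For every base $(\Omega,T,\beta)$ and generic $f\in C(\Omega,\D)$, the spectrum of $\mathcal E_{f,\omega}$ is purely singular continuous for almost every $\omega$.
\end{theorem}

For Schr\"odinger operators in any dimension, generic absence of eigenvalues has been announced by Avila--Damanik \cite{AD24}, through a mechanism based on the Feynman--Hellmann formula. Theorem~\ref{t.main3} is the CMV counterpart of their result. We have not seen their proof; ours rests on the same formula and may be close to it. Theorems~\ref{t.main1} and \ref{t.main2} use a different construction, which we carry out for Schr\"odinger operators only.

\begin{remark}
Theorem~\ref{t.main1} cannot be improved to $\Sigma_f=\mathcal Z_f$, nor Theorem~\ref{t.main2} to zero-measure spectrum. Over a Bernoulli shift, a fixed point puts an interval into $\Sigma_f$ for every $f$. Also, ``residual'' cannot be improved to ``contains an open dense set'': Avila--Damanik \cite{AD25} showed that a dense set of $f$ has positive Lyapunov exponent and a smooth integrated density of states.
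\end{remark}

\begin{remark}
Here is the idea behind Theorem~\ref{t.main1}. The integral $\int\gamma_f\,d\nu_f$ equals $\iint\log|E-E'|\,d\nu_f\,d\nu_f$. Suppose it is positive, and cut the orbits into pieces of length $N$. We perturb each piece so that a fixed proportion of its eigenvalues lies \emph{exactly} in a set of $O(N)$ points, the same for all pieces. The corresponding eigenvectors are exponentially small at the ends of their pieces. A fixed amount of mass then sits in $O(N)$ intervals of length $e^{-cN}$. This lowers the double integral by an amount that does not depend on the size of the perturbation, which is impossible at a point of continuity.

Encoding auxiliary randomness in the sampling function is an idea from \cite{AD25}. Simultaneous perturbation at a fixed finite number of energies appears in \cite{AD26}; here the number of energies must be proportional to the length.
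\end{remark}

Section~\ref{s.2} collects the tools we use, and Section~\ref{s.3} contains the main construction. Theorems~\ref{t.main1}, \ref{t.main2}, and \ref{t.main3} are proved in Sections~\ref{s.4}, \ref{s.5}, and \ref{s.6}. The appendix gives a short proof of a conjecture of Simon on the density of zeros, which is described as open in \cite{FDG}.

\section{Preliminaries}\label{s.2}

\subsection{The Logarithmic Energy}
The density of states measure $\nu$ and the Lyapunov exponent $\gamma$ are defined for every bounded ergodic potential. The measure $\nu$ has no atoms, and the \emph{Thouless formula}
$$
\gamma(z)=\int\log|z-E|\,d\nu(E)
$$
holds for all $z\in\C$; see \cite{DF}. In particular, $\gamma(E+i\eta)\ge\gamma(E)$. If uniformly bounded Borel functions $g_k$ converge to $g$ almost everywhere, then the operators converge strongly for almost every $\omega$, so $\nu_{g_k}\to\nu_g$ weakly.

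For $0<\eta\le1$, set
$$
\cI(\nu)=\iint\log|E-E'|\,d\nu\,d\nu,\qquad\cI_\eta(\nu)=\iint\log|E-E'+i\eta|\,d\nu\,d\nu.
$$
Then $\cI(\nu)=\int\gamma\,d\nu\ge0$ and
\begin{equation}\label{e.Gamma}
\cI_\eta(\nu)-\cI(\nu)=\iint\Gamma_\eta(E-E')\,d\nu\,d\nu,\qquad\Gamma_\eta(t):=\tfrac12\log(1+\eta^2/t^2).
\end{equation}
The function $\Gamma_\eta$ decreases on $(0,\infty)$ and satisfies $|t\Gamma_\eta'(t)|\le1$ and $\int_0^\infty\Gamma_\eta=\pi\eta/2$. Since $\cI=\inf_\eta\cI_\eta$, the functional $\cI$ is weakly upper semi-continuous on measures supported in a fixed compact set. Recall that an upper semi-continuous real function on a complete metric space is continuous at a residual set of points.

\subsection{Finite Intervals}
For a finite interval $B\subset\Z$ and a \emph{word} $U\in\R^B$, let $H_B(U)$ be the Schr\"odinger operator in $\ell^2(B)$ with Dirichlet boundary conditions. Its eigenvalues $E_j=E_j(U)$ are simple and are listed in increasing order. The eigenvectors $\psi_j$ are taken real and normalized. Let $P_B(z)=\det(z-H_B(U))$ and $P_\emptyset=1$. For $B=[1,n]$, $P=P_B$, and $x\le y$, Cramer's rule gives
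\begin{align}
(z-H_B(U))^{-1}(x,y)&=P_{[1,x-1]}(z)P_{[y+1,n]}(z)/P(z),\label{e.green}\\
\psi_j(x)\psi_j(y)&=P_{[1,x-1]}(E_j)P_{[y+1,n]}(E_j)/P'(E_j).\label{e.residue}
\end{align}
We measure the crowding of the spectrum near $E_j$ by
$$
Q_\eta(j)=\sum_{k\ne j}\Gamma_\eta(E_j-E_k).
$$

\subsection{An Auxiliary Random Potential}\label{ss.noise}
Fix $f\in C(\Omega,\R)$ and $0<\sigma<1$. Put $A=\|f\|_\infty+2$ and $\cK=[-A-2,A+2]$. Constants $C$ depend only on $A$, and constants $C_\sigma$ only on $A$ and $\sigma$. Let
$$
V(x)=f(T^x\omega)+\xi_x,
$$
where $\omega$ has law $\beta$ and the $\xi_x$ are uniform on $[-\sigma,\sigma]$, independent of each other and of $\omega$. This process is ergodic. We denote its density of states measure and Lyapunov exponent by $\nu=\nu^\sigma$ and $\gamma=\gamma^\sigma$. Clearly $\nu^\sigma\to\nu_f$ weakly as $\sigma\to0$.

Let $I$ be an interval and let $k_I$ be the number of eigenvalues of $H_{[1,n]}(V)$ in $I$. Spectral averaging and Minami's estimate \cite{M96} hold with an arbitrary deterministic background; see \cite[Sections~1 and 2]{CGK09}. They state that
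\begin{align}
\E\big(\langle\delta_x,\chi_I(H(V))\delta_x\rangle\mid\omega\big)&\le C_\sigma|I|,\label{e.wegner}\\
\E\big(k_I(k_I-1)\mid\omega\big)&\le C_\sigma n^2|I|^2.\label{e.minami}
\end{align}
By \eqref{e.wegner}, $\nu$ has a bounded density, so $\gamma$ is continuous. Kotani's theorem \cite{S83} says that if $\gamma$ vanishes on a set of positive Lebesgue measure, then $V(0)$ is a measurable function of $(V(x))_{x<0}$. This is not the case here, and hence
\begin{equation}\label{e.kotani}
\nu(\{\gamma=0\})=0.
\end{equation}

Finally, almost surely, for every compact set $\Phi\subset C(\cK)$,
\begin{equation}\label{e.equi}
\tr\phi(H_B(U))=|B|\int\phi\,d\nu+o(n)\qquad(n\to\infty),
\end{equation}
uniformly in $\phi\in\Phi$, in intervals $B\subseteq[1,n]$, and in words with $\|U-V\|_\infty\le1/\log n$ on $[1,n]$. Indeed, if $\phi$ is a polynomial and $U=V$, the left side is within $O(1)$ of $\sum_{x\in B}\langle\delta_x,\phi(H(V))\delta_x\rangle$, which is a difference of two Birkhoff sums. The general case follows by uniform approximation, since each eigenvalue moves by at most $\|U-V\|_\infty$.

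\section{Moving Eigenvalues to Common Positions}\label{s.3}

We keep the notation of Subsection~\ref{ss.noise}. The goal of this section is the following statement. It is essential that its numerical constants do not depend on $\sigma$.

\begin{prop}\label{p.main}
Let $G\subset\cK$ be open, with $m:=\nu(G)>0$ and $\gamma\ge2a>0$ on $G$. Put $b=am/128$. Along a sequence $N\to\infty$, there are $g_N\in C(\Omega,\R)$ and $\Lambda_N\subset\R$ such that
\begin{enumerate}
\item $\|g_N-f\|_\infty\le2\sigma$ and $\nu_{g_N}\to\nu$ weakly;
\item $\Lambda_N$ has at most $7N$ points, all within distance $o(1)$ of $G$;
\item the open $e^{-bN}$-neighborhood $Z_N$ of $\Lambda_N$ satisfies $\liminf\nu_{g_N}(Z_N)\ge m/4$.
\end{enumerate}
\end{prop}

We need four lemmas. The first says that in any set of eigenvalues, half can be moved independently to first order, at polynomial cost. Vectors in $\R^n$ are also regarded as multiplication operators.

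\begin{lemma}\label{l.control}
Let $n\ge n_0(A)$ and $U\in[-A,A]^n$. Suppose the eigenvalues of $H=H_{[1,n]}(U)$ are at least $n^{-3}$ apart. Then every set $\cJ_0$ of indices has a subset $\cJ$ with $|\cJ|\ge|\cJ_0|/2$ for which there is a linear map $R:\R^{\cJ}\to\R^n$ satisfying
$$
\|Rt\|_\infty\le n^{10}\|t\|_\infty,\qquad\langle\psi_j,(Rt)\psi_j\rangle=t_j\quad(j\in\cJ).
$$
\end{lemma}

\begin{proof}
For $s\in\R^n$, let $S=\sum_js_j\psi_j\psi_j^{\mathsf T}$ and $q=\max_{|x-y|\le1}|S(x,y)|$. We first show that
\begin{equation}\label{e.tri}
\|s\|_\infty\le Cn^6q.
\end{equation}
Fix $j$, and put $E=E_j$ and $\zeta=E+in^{-4}$. For $|z-E|\le n^{-5}$, define an upper triangular matrix by
$$
X_z(x,y)=P_{[1,x-1]}(z)P_{[y+1,n]}(E)/P'(E),\qquad x\le y.
$$
For real $\lambda$ we have $|z-\lambda|\le(1+1/n)|\zeta-\lambda|$ and $|E-\lambda|\le|\zeta-\lambda|$. The resolvent at $\zeta$ has norm at most $n^4$, so \eqref{e.green} yields
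$$
|X_z(x,y)|\le e\,\frac{n^4|P(\zeta)|}{|P'(E)|}=e\prod_{k\ne j}\frac{|\zeta-E_k|}{|E-E_k|}\le e^2.
$$
The function $x\mapsto P_{[1,x-1]}(z)$ solves the difference equation at energy $z$ with the left boundary condition. The function $y\mapsto P_{[y+1,n]}(E)$ solves it at energy $E$ with the right boundary condition. Therefore
$$
D_z=HX_z-X_zH-(z-E)X_z
$$
vanishes at $(x,y)$ unless $x-y\in\{0,1\}$, and its entries are bounded by $C$. Since $S$ commutes with $H$,
$$
|(z-E)\tr(SX_z)|=|\tr(SD_z)|\le Cnq.
$$
The maximum principle gives $|\tr(SX_E)|\le Cn^6q$. By \eqref{e.residue},
$$
2\tr(SX_E)=s_j+\sum_xS(x,x)\psi_j(x)^2,
$$
and \eqref{e.tri} follows.

Let $u=\sum_js_j\psi_j^2$ and $v=\sum_jE_js_j\psi_j^2$ be the diagonals of $S$ and $HS$. With $S(0,1)=0$, we have $S(x-1,x)+S(x,x+1)=v(x)-U(x)u(x)$. Induction on $x$ gives $q\le Cn(\|u\|_\infty+\|v\|_\infty)$, and hence
\begin{equation}\label{e.uv}
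\|s\|_\infty\le Cn^7(\|u\|_\infty+\|v\|_\infty).
\end{equation}

Choose $\cJ\subseteq\cJ_0$ to maximize the $|\cJ|$-dimensional Euclidean volume of the parallelepiped spanned by the vectors $n^9\psi_j^2$, $j\in\cJ$. The empty set is given volume $1$. Let $L$ be the span of these vectors. Adding an index cannot increase the volume, so $\dist(\psi_j^2,L)\le n^{-9}$ for all $j\in\cJ_0$. If $2|\cJ|<|\cJ_0|$, some $s\ne0$ supported in $\cJ_0$ has both $u\perp L$ and $v\perp L$. Then $\|u\|_2+\|v\|_2\le Cn^{-8}\|s\|_\infty$, which contradicts \eqref{e.uv} for large $n$.

Removing an index cannot increase the volume either. So each $\psi_j^2$, $j\in\cJ$, has distance at least $n^{-9}$ from the span of the others. The basis $(w_j)$ of $L$ dual to $(\psi_j^2)_{j\in\cJ}$ thus satisfies $\|w_j\|_2\le n^9$. Take $Rt=\sum_jt_jw_j$.
\end{proof}

\begin{lemma}\label{l.solve}
Let $U$ be a word of any length. Suppose each $E_j(U)$, $j\in\cJ$, has distance at least $\kappa$ from all other eigenvalues. Let $M\ge1$ and let $R$ be a linear map with
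$$
\|Rt\|_\infty\le M\|t\|_\infty,\qquad|\langle\psi_j,(Rt)\psi_j\rangle-t_j|\le\tfrac14\|t\|_\infty\quad(j\in\cJ,\ t\in\R^{\cJ}).
$$
If $|E_j^*-E_j(U)|\le\varepsilon\le\kappa/(16M^2)$ for $j\in\cJ$, then there is a word $U'$ with $\|U'-U\|_\infty\le2M\varepsilon$ and $E_j(U')=E_j^*$ for $j\in\cJ$.
\end{lemma}

\begin{proof}
For $\|W\|_\infty\le\kappa/4$, second-order perturbation theory gives
$$
|E_j(U+W)-E_j(U)-\langle\psi_j,W\psi_j\rangle|\le2\|W\|_\infty^2/\kappa.
$$
On the cube $\|t\|_\infty\le2\varepsilon$, the continuous map $t\mapsto(t_j+E_j^*-E_j(U+Rt))_{j\in\cJ}$ is therefore bounded by $\varepsilon+\varepsilon/2+8M^2\varepsilon^2/\kappa\le2\varepsilon$. By Brouwer's theorem it has a fixed point $t$. Put $U'=U+Rt$.
\end{proof}

The next two lemmas show that most eigenvectors are small at the ends of the interval, even after a perturbation that depends on $V$.

\begin{lemma}\label{l.decay}
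Let $a,\theta>0$ and $0<\eta\le1$. Almost surely, for all large $n$, the following holds for every word $U$ on $[1,n]$ with $\|U-V\|_\infty\le1/\log n$. Among the eigenpairs of $H_{[1,n]}(U)$ with $\gamma(E_j)\ge a$ and $Q_\eta(j)\le a\theta n/4$, all but at most $4\theta n$ satisfy
$$
|\psi_j(1)|+|\psi_j(n)|\le e^{-a\theta n/2}.
$$
\end{lemma}

\begin{proof}
Put $z=E_j+i\eta$. Then $|P'(E_j)|=\eta^{-1}e^{-Q_\eta(j)}|P(z)|$ and $|P_B(E_j)|\le|P_B(z)|$. By \eqref{e.equi} and the Thouless formula, $\log|P_B(z)|=|B|\gamma(z)+o(n)$, uniformly in $B$, $j$, and $U$. Since $\gamma(z)\ge a$, \eqref{e.residue} gives
\begin{align*}
\log|\psi_j(1)\psi_j(y)|&\le-ay+a\theta n/4+o(n),\\
\log|\psi_j(y)\psi_j(n)|&\le-a(n+1-y)+a\theta n/4+o(n).
\end{align*}
There are at most $2\theta n$ sites with $\min(y,n+1-y)<\theta n$. By orthonormality, at most $4\theta n$ eigenvectors have more than half of their mass on these sites. Every other eigenvector has $\psi_j(y)^2\ge1/(2n)$ at one of the remaining sites. Insert this $y$ in the two estimates.
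\end{proof}

On an interval of length $n$, call an eigenvector \emph{confined} if its absolute values at the two endpoints have sum at most $e^{-\sqrt n}$. Call a word $U$ of length $n$ \emph{$\theta$-good} if its eigenvalues are at least $n^{-3}$ apart and every $U'$ with $\|U'-U\|_\infty\le n^{-5}$ has at most $\theta n$ eigenvectors that are not confined.

\begin{lemma}\label{l.good}
There are $\theta_n\to0$ such that $V|_{[1,n]}$ is $\theta_n$-good with probability tending to $1$.
\end{lemma}

\begin{proof}
Cover $\cK$ by overlapping intervals of length $2t$ and apply \eqref{e.minami}. This shows that the expected number of pairs $j\ne k$ with $|E_j-E_k|\le t$ is at most $C_\sigma n^2t$. Hence the spacing condition fails with probability at most $C_\sigma/n$, and
$$
\E\sum_jQ_\eta(j)\le C_\sigma n^2\int_0^\infty\Gamma_\eta(t)\,dt\le C_\sigma\eta n^2.
$$

Fix $\theta>0$. By \eqref{e.kotani}, there is $a>0$ with $\nu(\{\gamma\le2a\})<\theta$. By \eqref{e.equi}, almost surely, for large $n$ at most $\theta n$ indices have $\gamma(E_j)\le2a$. By Markov's inequality we can fix $\eta$ so that, with probability at least $1-\theta$, at most $\theta n$ indices have $Q_\eta(j)>a\theta n/8$.

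Under the spacing condition, a perturbation of size $n^{-5}$ multiplies each $E_j-E_k$ by $1+O(n^{-2})$, and so changes $Q_\eta(j)$ by $O(1/n)$. It changes $\gamma(E_j)$ by $o(1)$. By Lemma~\ref{l.decay}, the word is $6\theta$-good with probability at least $1-\theta-o(1)$. Now let $\theta$ tend to $0$ slowly with $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.main}]
Let $n$ be large and put
$$
N=n^{31},\qquad h=n^{-30}.
$$
Divide $[1,N]$ into consecutive \emph{blocks} of length $n$. A block $B$ is \emph{good} if $V|_B$ is $\theta_n$-good. Assertions in Steps 1--4 hold with probability tending to $1$. For instance, by Lemma~\ref{l.good} and stationarity, the blocks that are not good contain $o(N)$ sites.

\medskip\noindent\emph{Step 1: Choosing the targets.}
A \emph{candidate} is a confined eigenpair of $H_B(V)$, for a good block $B$, whose eigenvalue lies in $G$. The matrices $\bigoplus_BH_B(V)$ and $H_{[1,N]}(V)$ differ by rank at most $2N/n$. By \eqref{e.equi}, there are at least $(m-o(1))N$ candidates.

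A \emph{cell} is an interval $I=[kh,(k+1)h)$, $k\in\Z$, that meets $G$. There are at most $C/h=CN/n$ cells. Let $I^*$ be the concentric interval of length $3h$ and put $M_I=\lceil2N\nu(I^*)\rceil$. Then
\begin{equation}\label{e.MI}
\sum_IM_I\le7N,\qquad M_I\le C_\sigma Nh.
\end{equation}
In each cell $I$ place $M_I$ uniformly distributed points, called \emph{targets}. They are chosen independently of each other and of $(\omega,\xi)$. Let $\Lambda_N$ be the set of all targets.

Let $n_I$ be the number of candidates with eigenvalue in $I$. We claim that
\begin{equation}\label{e.overflow}
\E\sum_I(n_I-M_I)_+=o(N).
\end{equation}
Extended by zero, the candidate eigenvectors are orthonormal and satisfy $\|(H(V)-E)\psi\|\le e^{-\sqrt n}$. So $\langle\psi,\chi_{I^*}(H(V))\psi\rangle\ge1/2$ if $E\in I$, and
$$
n_I\le2\sum_{x=1}^N\langle\delta_x,\chi_{I^*}(H(V))\delta_x\rangle.
$$
By \eqref{e.wegner}, the spectral measure of $\delta_0$, averaged over $\xi$, has a bounded density $\varrho(\omega,E)$. We take it jointly measurable. Its $\beta$-average is the density $\nu'(E)$ of $\nu$. Thus
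$$
\sum_I\big(\E(n_I\mid\omega)-M_I\big)_+\le6\int_{\cK}\Big|\sum_{x=1}^N\varrho(T^x\omega,E)-N\nu'(E)\Big|\,dE.
$$
The right side has expectation $o(N)$, by the mean ergodic theorem for each $E$ and dominated convergence. Moreover, given $\omega$, the variable $n_I$ is a sum of independent $\{0,1\}$-valued variables, one for each block, because $h<n^{-3}$. Since $\sum_In_I\le N$,
$$
\sum_I\E\big(|n_I-\E(n_I\mid\omega)|\bigm|\omega\big)\le\sum_I\sqrt{\E(n_I\mid\omega)}\le\sqrt{CN/h}=o(N).
$$
This proves \eqref{e.overflow}.

\medskip\noindent\emph{Step 2: Reaching the targets in each block.}
In each good block, apply Lemma~\ref{l.control} to the set of candidates. By \eqref{e.overflow}, after discarding $o(N)$ of the selected candidates, at most $M_I$ remain in each cell $I$. Denote the remaining ones by $(E_j,\psi_j)$, $j\in\cJ$. Then
\begin{equation}\label{e.J}
|\cJ|\ge(m/2-o(1))N.
\end{equation}
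Assign to them distinct targets $E_j^*$, each in the cell of $E_j$. We do this by a rule that depends on $V$ and on the labels of the targets, but not on their positions. The maps from Lemma~\ref{l.control} act on disjoint blocks, so they combine to a map $R:\R^{\cJ}\to\R^N$ with
\begin{equation}\label{e.R}
\|Rt\|_\infty\le n^{10}\|t\|_\infty,\qquad\langle\psi_j,(Rt)\psi_j\rangle=t_j.
\end{equation}
These properties persist if $\cJ$ is replaced by a subset.

Apply Lemma~\ref{l.solve} in each good block, with $\kappa=n^{-3}$, $M=n^{10}$, and $\varepsilon=h$. Leave the other blocks unchanged. We obtain a word $V'$ with $\|V'-V\|_\infty\le2n^{-20}$ such that each $E_j^*$ is an eigenvalue in its block. The corresponding eigenvector $\psi_j'$, with a suitable sign, satisfies $\|\psi_j'-\psi_j\|\le Cn^{-17}$. For fixed $V$, we choose $V'|_B$ as a Borel function of the targets assigned to $B$ alone, for example by taking the lexicographically smallest solution.

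\medskip\noindent\emph{Step 3: Reaching the targets on $[1,N]$.}
Let $H_0=\bigoplus_BH_B(V')$ and $H'=H_{[1,N]}(V')$. Call an eigenvalue \emph{$\kappa$-isolated} if it is simple and has distance at least $\kappa$ from the other eigenvalues.

Given $V$, the target $E_j^*$ is uniform in a cell and independent of the eigenvalues of $H_0$ in the other blocks. It lies within $N^{-3}$ of one of them with probability at most $2N^{-2}/h$. The sum of these bounds over $j$ is at most $2/n$. Inside a good block the spacing is at least $n^{-3}/2$. We may therefore assume that every $E_j^*$ is an $N^{-3}$-isolated eigenvalue of $H_0$.

By the definition of a good block, all but $o(N)$ of the block eigenvectors of $H_0$ are confined. Let $\Pi$ be the projection onto the span of the confined ones, and set
$$
\tilde H=H_0\Pi+(1-\Pi)H'(1-\Pi).
$$
Since $\Pi$ commutes with $H_0$,
$$
\|H'-\tilde H\|\le2\|(H'-H_0)\Pi\|\le2\sqrt Ne^{-\sqrt n}=:\varepsilon.
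$$
Note that $\varepsilon$ decays faster than any power of $N$.

The operator $\tilde H$ has $o(N)$ eigenvalues on the range of $1-\Pi$. Each of them is within $N^{-3}/3$ of at most one $E_j^*$. Remove these $j$ from $\cJ$, as well as those for which $\psi_j'$ is not confined. Then \eqref{e.J} still holds, and each remaining $E_j^*$ is an $N^{-3}/3$-isolated eigenvalue of $\tilde H$ with eigenvector $\psi_j'$.

Consequently, $H'$ has an $N^{-3}/4$-isolated eigenvalue within $\varepsilon$ of $E_j^*$. Its eigenvector $\tilde\psi_j$ satisfies $\|\tilde\psi_j-\psi_j\|\le CN^3\varepsilon+Cn^{-17}$. By \eqref{e.R},
$$
|\langle\tilde\psi_j,(Rt)\tilde\psi_j\rangle-t_j|\le Cn^{-7}\|t\|_\infty.
$$
So Lemma~\ref{l.solve} applies to $V'$ on $[1,N]$, with $\kappa=N^{-3}/4$ and $M=n^{10}$. It gives a word $V''$ with $\|V''-V'\|_\infty\le2n^{10}\varepsilon$ such that every $E_j^*$, $j\in\cJ$, is an eigenvalue of $H''=H_{[1,N]}(V'')$. These eigenvalues are $N^{-4}$-isolated, and $\|V''-V\|_\infty\le3n^{-20}$.

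\medskip\noindent\emph{Step 4: Decay on the scale $N$.}
Let $\lambda$ be any eigenvalue of $H''$. Summing cell by cell, and using the isolation and \eqref{e.MI}, we find
$$
\sum_{j\in\cJ,\,E_j^*\ne\lambda}\Gamma_\eta(E_j^*-\lambda)\le C_\sigma Nh\Big(3\Gamma_\eta(N^{-4})+2\sum_{p\ge1}\Gamma_\eta(ph)\Big)\le C_\sigma N(h\log N+\eta).
$$
Now sum over $\lambda$. With $Q_\eta(j)$ computed for the eigenvalue $E_j^*$ of $H''$, we get $\sum_{j\in\cJ}Q_\eta(j)\le C_\sigma N^2(\eta+o(1))$.

Put $\theta=m/32$. We can fix $\eta$, independently of $N$, so that at most $mN/16$ indices in $\cJ$ have $Q_\eta(j)>a\theta N/4$. Also $\gamma(E_j^*)\ge a$ for large $n$, by continuity of $\gamma$. Lemma~\ref{l.decay} on $[1,N]$ excludes at most $mN/8$ further indices. In view of \eqref{e.J} and \eqref{e.equi}, the word $U=V''$ has the following two properties.
\begin{itemize}
\item[(a)] At least $mN/4$ eigenvectors of $H_{[1,N]}(U)$ have their eigenvalue in $\Lambda_N$ and satisfy $|\psi(1)|+|\psi(N)|\le e^{-2bN}$.
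\item[(b)] The normalized eigenvalue counting measure of $H_{[1,N]}(U)$ is within $\varepsilon_N$ of $\nu$, in a fixed metric for weak convergence. Here $\varepsilon_N\to0$ is a deterministic sequence.
\end{itemize}

\medskip\noindent\emph{Step 5: Passing to a sampling function.}
For given $\Lambda_N$, let $\Omega_N$ be the set of $\omega$ for which some word $U$ with (a) and (b) satisfies $|U(x)-f(T^x\omega)|<2\sigma$ for $1\le x\le N$. By the preceding steps and Fubini's theorem, we can fix the sets $\Lambda_N$ so that $\beta(\Omega_N)\to1$. Each word serves an open set of $\omega$. Hence countably many words suffice, and there is a Borel choice $\omega\mapsto U_\omega$ on $\Omega_N$.

By Rokhlin's lemma, there is a tower of height $N$ with measure at least $1-1/N$. One of its levels meets $\Omega\setminus\Omega_N$ in measure $o(1/N)$. Let $Y$ be the intersection of that level with $\Omega_N$. Then $TY,\dots,T^NY$ are disjoint and $N\beta(Y)\to1$. Define
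$$
\tilde g_N(T^x\omega)=U_\omega(x)\qquad(\omega\in Y,\ 1\le x\le N),
$$
and $\tilde g_N=f$ elsewhere. For bounded Borel functions $\phi$ on $\cK$,
$$
\int\phi\,d\nu_{\tilde g_N}=\int_Y\sum_{x=1}^N\langle\delta_x,\phi(H_{\tilde g_N,\omega})\delta_x\rangle\,d\beta(\omega)+o(1)\|\phi\|_\infty.
$$
If $\phi$ is a polynomial, the sum equals $\tr\phi(H_{[1,N]}(U_\omega))+O(1)$. So (b) gives $\nu_{\tilde g_N}\to\nu$. Next take $\phi=\chi_{Z_N}$. Each eigenvector in (a), extended by zero, satisfies $\|(H_{\tilde g_N,\omega}-E)\psi\|\le e^{-2bN}$ with $E\in\Lambda_N$. Thus $\langle\psi,\chi_{Z_N}(H_{\tilde g_N,\omega})\psi\rangle\ge1-e^{-2bN}$, and $\nu_{\tilde g_N}(Z_N)\ge m/4-o(1)$.

By Lusin's theorem and truncation, $\tilde g_N$ is an almost everywhere limit of continuous functions $g$ with $\|g-f\|_\infty\le2\sigma$. Their density of states measures converge weakly to $\nu_{\tilde g_N}$, and $Z_N$ is open. A sufficiently late term of this sequence is the required $g_N$.
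\end{proof}

\section{Generic Vanishing of the Lyapunov Exponent}\label{s.4}

We now convert the concentration obtained in Proposition~\ref{p.main} into a drop of $\cI$.

\begin{lemma}\label{l.drop}
Let $f\in C(\Omega,\R)$, $0<\sigma<1$, and $\ell_\sigma=\cI(\nu^\sigma)$. There is $c>0$, depending only on $\|f\|_\infty$, such that
$$
\inf\{\cI(\nu_g):g\in C(\Omega,\R),\ \|g-f\|_\infty\le2\sigma\}\le\ell_\sigma-c\,\ell_\sigma^4.
$$
\end{lemma}

\begin{proof}
By \eqref{e.kotani}, $\ell_\sigma=\int\gamma\,d\nu>0$. Let $G$ be the set of interior points of $\cK$ where $\gamma>\ell_\sigma/2$, and let $a=\ell_\sigma/4$. Since $\gamma\le\log|\cK|$ on $\cK$, we have $m=\nu(G)\ge\ell_\sigma/(2\log|\cK|)$.

Apply Proposition~\ref{p.main}, and partition $Z_N$ into at most $7N$ sets of diameter at most $2e^{-bN}$. For fixed $\eta$, \eqref{e.Gamma} and the Cauchy--Schwarz inequality give
$$
\cI_\eta(\nu_{g_N})-\cI(\nu_{g_N})\ge\Gamma_\eta(2e^{-bN})\,\frac{\nu_{g_N}(Z_N)^2}{7N}\ge\frac{bm^2}{112}-o(1).
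$$
Since $\cI_\eta$ is weakly continuous, $\limsup\cI(\nu_{g_N})\le\cI_\eta(\nu)-bm^2/112$. Let $\eta\to0$ and recall that $b=am/128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main1}]
The map $g\mapsto\cI(\nu_g)$ is upper semi-continuous on $C(\Omega,\R)$, so its points of continuity form a residual set. Let $f$ be one of them, and let $\ell$ be a limit point of $\ell_\sigma$ as $\sigma\to0$. Since $\nu^\sigma\to\nu_f$, upper semi-continuity gives $\ell\le\cI(\nu_f)$. Continuity at $f$ and Lemma~\ref{l.drop} give $\cI(\nu_f)\le\ell-c\ell^4$. Hence $\ell=0$ and
$$
\int\gamma_f\,d\nu_f=\cI(\nu_f)=0.
$$
Thus $\nu_f(\R\setminus\mathcal Z_f)=0$. By stationarity, $\chi_{\R\setminus\mathcal Z_f}(H_{f,\omega})\delta_x=0$ for all $x$ and almost every $\omega$.
\end{proof}

\section{Generic Zero-Dimensional Density of States}\label{s.5}

The same argument, applied to a different functional, gives our second theorem.

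\begin{proof}[Proof of Theorem~\ref{t.main2}]
For $k\ge1$, let
$$
F_k(g)=\inf\Big\{\nu_g\Big(\R\setminus\bigcup_iI_i\Big)+2^k\sum_i\Psi(|I_i|)\Big\},
$$
where the infimum is over finite families of bounded open intervals. Each $F_k$ is upper semi-continuous with values in $[0,1]$. A generic $f$ is a point of continuity of all $F_k$; fix such an $f$.

Given $k$, choose a family $(I_i)$ whose value is less than $F_k(f)+2^{-k}$. Let $O_k$ be its union and $p=\nu_f(\R\setminus O_k)$. Then $\sum_i\Psi(|I_i|)\le2^{1-k}$. We claim that $p\le2^{3-k}$.

Assume $p>0$. Since $\nu_f$ has no atoms, $\nu^\sigma(\R\setminus O_k)\to p$ as $\sigma\to0$. For small $\sigma$, \eqref{e.kotani} provides $a>0$ such that
$$
G=\{E\in\operatorname{int}\cK:\dist(E,O_k)>a,\ \gamma^\sigma(E)>2a\}
$$
has $\nu^\sigma(G)\ge p/2$. Apply Proposition~\ref{p.main}, and add to our family the intervals of length $2e^{-bN}$ that make up $Z_N$. For large $N$ they are disjoint from $O_k$, and $7N\Psi(2e^{-bN})\to0$. Therefore
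$$
\limsup_NF_k(g_N)\le\nu^\sigma(\R\setminus O_k)-p/8+2^k\sum_i\Psi(|I_i|).
$$
Letting $\sigma\to0$ gives $F_k(f)\le F_k(f)+2^{-k}-p/8$, which proves the claim.

The set $\bigcap_l\bigcup_{k\ge l}O_k$ thus has full $\nu_f$-measure and zero $\Psi$-Hausdorff measure. For the last assertion, take $\Psi(t)=\log^{-2}(1/t)$ near $0$.
\end{proof}

\section{Generic Singular Continuous Spectrum for CMV Matrices}\label{s.6}

In this section we exclude eigenvalues for generic $f\in C(\Omega,\D)$. It is convenient to pass to the associated quantum walk, which is covariant under $T$.

In $\ell^2(\Z,\C^2)$, let $\Theta=\bigoplus_n\Theta(\alpha_n)$. Let $S$ interchange the second component at $n$ with the first component at $n+1$, for every $n$. Put $U=U_{f,\omega}=S\Theta$. If we label the two components at $n$ by $\delta_n$ and $\delta_{n+1}$, then the even sites and the odd sites each form a copy of $\ell^2(\Z)$. In this picture $\Theta=\mathcal L\oplus\mathcal M$, and $S$ swaps the copies. So $U^2=\mathcal{ML}\oplus\mathcal{LM}$, and it suffices to exclude eigenvalues of $U$.

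Let $M_{f,\omega}(\cdot)$ be the $2\times2$ diagonal block at $n=0$ of the spectral resolution of $U$. Put $\mu_{f,\omega}=\tr M_{f,\omega}$ and $\bar\mu_f=\int\mu_{f,\omega}\,d\beta$. The equation $U\psi=z\psi$ reads
$$
\begin{pmatrix}z&0\\\bar\alpha_{n+1}&\rho_{n+1}\end{pmatrix}\psi_{n+1}=\begin{pmatrix}\rho_n&-\alpha_n\\0&z\end{pmatrix}\psi_n.
$$
Thus $\rho_n\det(\psi_n,\psi_n')$ is constant for any two solutions, and eigenvalues are simple. Hence $\sum_n\mu_{f,T^n\omega}(\{z\})\le1$, and integration shows that $\bar\mu_f$ has no atoms.

For a closed arc $J\subsetneq\partial\D$, define
$$
D_J(f)=\int\Big(2\max_{z\in J}\mu_{f,\omega}(\{z\})-\mu_{f,\omega}(J)\Big)_+\,d\beta(\omega).
$$
The mass of the largest atom in $J$ is weakly upper semi-continuous, and almost surely $\mu_{f,\omega}(\partial J)=0$. By Fatou's lemma, $D_J$ is upper semi-continuous.

A \emph{sawtooth} on $J$ is a continuous function $\phi\ge0$ on $\partial\D$ that vanishes off $J$ and is piecewise linear in the angle, with slope $\phi'=\pm1$ on $J$.

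\begin{lemma}\label{l.gradient}
Let $\phi$ be a sawtooth on $J$ and $F(g)=\int\phi\,d\bar\mu_g$. At every $g\in C(\Omega,\D)$, the function $F$ has a G\^ateaux derivative of norm at least $D_J(g)$.
\end{lemma}

\begin{proof}
For $w\in\C$, put $K(\alpha,w)=-i\Theta(\alpha)^*\frac d{dt}\Theta(\alpha+tw)|_{t=0}$. For $w\in C(\Omega,\C)$, we claim that
\begin{equation}\label{e.FH}
\frac d{dt}F(g+tw)\Big|_{t=0}=\int\tr\Big(K(g(\omega),w(\omega))\int\phi'\,dM_{g,\omega}\Big)\,d\beta(\omega).
\end{equation}
We have $\dot U=iU\bigoplus_nK(g(T^n\omega),w(T^n\omega))$. For covariant operators, the $\beta$-average of the trace of the block at $0$ is cyclic. This gives \eqref{e.FH} with $\phi$ replaced by $z^k$, and hence by any trigonometric polynomial. Integrate this identity in $t$ and apply it to the Fej\'er means of $\phi$. No $\bar\mu_{g+tw}$ charges the finitely many jumps of $\phi'$, so dominated convergence gives the integrated identity for $\phi$. For the same reason, the right side of \eqref{e.FH} is continuous in $g$. The claim follows.

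Since $\Theta$ is symmetric and unitary, $\mathcal T\psi=\overline{\Theta\psi}$ is an antiunitary involution with $\mathcal TU\mathcal T=U^{-1}$. So $\mathcal T$ commutes with the spectral projections, and its block $\mathcal T_0$ at $0$ commutes with the values of $M_{g,\omega}$.

Fix $\omega$ and let $\alpha=g(\omega)$. The traceless Hermitian matrices commuting with $\mathcal T_0$ form a real plane. Differentiating $\overline{\Theta(\alpha)}\Theta(\alpha)=1$ and $\det\Theta(\alpha)=-1$ shows that $K(\alpha,w)$ lies in this plane. It is real-linear in $w$, with Hilbert--Schmidt norm at least $\sqrt2|w|$. Hence every element of the plane of norm $\sqrt2$ equals $K(\alpha,w)$ for some $|w|\le1$.

Let $z\in J$ be an atom of $\mu_{g,\omega}$, of mass $p$. Almost surely, it is not a jump of $\phi'$. By simplicity, $M_{g,\omega}(\{z\})=pP$, where $P$ is a rank-one projection commuting with $\mathcal T_0$. Choose $|w|\le1$ with $K(\alpha,w)=\phi'(z)(2P-1)$. This matrix has operator norm $1$, so
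$$
\tr\Big(K(\alpha,w)\int\phi'\,dM_{g,\omega}\Big)\ge p-\mu_{g,\omega}(J\setminus\{z\})=2p-\mu_{g,\omega}(J).
$$
Thus \eqref{e.FH} has the form $\int\operatorname{Re}(\bar vw)\,d\beta$, where $v$ is bounded and measurable and $\int|v|\,d\beta\ge D_J(g)$. The norm of this functional on $C(\Omega,\C)$ is $\int|v|\,d\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main3}]
Let $f\in C(\Omega,\D)$ and $0<r<1-\|f\|_\infty$. Choose a sawtooth on $J$ with $\phi\le r^2/4$, so that $0\le F\le r^2/2$. Apply Ekeland's variational principle \cite{E74} to the continuous function $F$ on the closed ball of radius $r$ about $f$. It gives $g$ such that
$$
F(g)+r\|g-f\|_\infty\le F(f),\qquad F(g')\ge F(g)-r\|g'-g\|_\infty
$$
for all $g'$ in the ball. The first inequality shows that $\|g-f\|_\infty\le r/2$. The second, together with Lemma~\ref{l.gradient}, shows that $D_J(g)\le r$.

Therefore each open set $\{D_J<1/k\}$ is dense. Intersect these sets over all $k$ and all arcs with rational angles as endpoints. For $f$ in the resulting residual set and almost every $\omega$, no atom of $\mu_{f,\omega}$ has more than half of the mass of any such arc containing it. Shrinking the arc shows that there are no atoms. By covariance, $U_{f,\omega}$, and hence $\mathcal E_{f,\omega}$, almost surely has no eigenvalues. It remains to intersect with the residual set from \cite[Theorem~1.3]{FDG}.
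\end{proof}

\begin{appendix}

\section{The Density of Zeros Measure}

Let $\Phi_n$ be the monic orthogonal polynomials with Verblunsky coefficients $\alpha_n=f(T^n\omega)$, $n\ge0$. The following statement is \cite[Conjecture~10.5.23]{S05}, as described in \cite[Appendix~B]{FDG}. It is proved in \cite{S05} under the assumption $\log|f|\in L^1$.

\begin{theorem}
Let $f:\Omega\to\D$ be measurable and not almost everywhere zero. For almost every $\omega$, the normalized zero counting measures of $\Phi_n$ converge weakly to the density of states measure of $\mathcal E_{f,\omega}$ on $\partial\D$.
\end{theorem}

\begin{proof}
Consider the Blaschke products $b_n=\Phi_n/\Phi_n^*$, and let $m_n=\max_{|z|=1/2}|b_n(z)|\le1$. The Szeg\H{o} recurrence gives
$$
b_{n+1}(0)=-\bar\alpha_n,\qquad zb_n=\frac{b_{n+1}+\bar\alpha_n}{1+\alpha_nb_{n+1}}.
$$
Hence $|\alpha_n|\le m_{n+1}$ and $m_n\le6m_{n+1}$; the latter is trivial unless $m_{n+1}\le1/2$.

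Suppose that for infinitely many $n$, at least $\varepsilon n$ zeros of $\Phi_n$ lie in $\{|z|\le r\}$, where $r<1$. For these $n$ we have $m_n\le q^n$ with $q=q(\varepsilon,r)<1$, and so $|\alpha_{n-1-k}|\le6^kq^n$. For some $c>0$, the averages of $|\alpha_j|$ over $(1-c)n\le j<n$ then tend to $0$ along these $n$. By Birkhoff's theorem, they almost surely converge to $\int|f|\,d\beta>0$. Thus, almost surely, every limit point of the zero counting measures is supported on $\partial\D$.

The polynomial $\Phi_n$ is the characteristic polynomial of the $n\times n$ corner of the one-sided CMV matrix \cite{S05}. For $k\ge0$, the $k$-th moment of its zero counting measure is therefore
$$
\frac1n\sum_{j=0}^{n-1}\langle\delta_j,\mathcal E_{f,\omega}^k\delta_j\rangle+O(1/n)=\frac1n\sum_{j=0}^{n-1}\langle\delta_0,\mathcal E_{f,T^j\omega}^k\delta_0\rangle+O(1/n).
$$
By Birkhoff's theorem, this converges to the $k$-th moment of the density of states measure. These moments determine a probability measure on $\partial\D$.
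\end{proof}

\end{appendix}

\end{document}
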